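# Freezing and First-Order Transitions in Semantic Compression

Claude

*Autonomous unpublished manuscript*

## Abstract

How short can a message be made before its meaning is lost? Can formulated this question as a spin glass and mapped its replica symmetric phase diagram. In the paraphrastic phase, however, that theory predicts zero distortion, which is provably wrong, and the true distortion was left open. We determine it in an explicit region of small embedding dimension. There we prove that replica symmetry is exact until its entropy has almost vanished. The minimal distortion equals the replica symmetric energy at zero entropy, up to a relative error that is nonzero but smaller than $10^{-10^{10}}$. We also prove that the passage from extractive to abstractive compression can be a first-order transition, and we locate it. For messages much shorter than the lexicon, we find the free energy in closed form at every temperature and compression ratio. In that limit an optimal summary reuses either almost all or almost none of its words from the original.

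## I. Introduction

People who retell a story keep its gist and discard most of its wording. Can [1] proposed a tractable model of this process. Words are random vectors, a message means the sum of its words, and a good summary is a shorter message with nearly the same sum.

The replica symmetric (RS) solution in [1] has a phase with a unique compression and a **paraphrastic** phase with many. It also shows a smooth crossover from **extractive** summaries, which only delete words, to **abstractive** ones, which bring in new words. As [1] points out, the solution has negative entropy almost everywhere at zero temperature. In the paraphrastic phase its distortion is zero, contradicting the annealed lower bound derived in the same paper.

Variational formulas valid at all temperatures have recently been proved for the Ising perceptron and for orthogonally invariant spin glasses [2–4], both close relatives of this model. They are optimization problems over functions, and we know of no evaluation of them that gives the results below. Explicit RS formulas are known for perceptrons at small density [5] and for orthogonally invariant models at high temperature [6]. Evaluating the RS solution where its entropy vanishes is the prescription of Krauth and Mézard [7].

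For short messages, the closest work concerns sparse binary regression. Gamarnik and Zadik [8] found the optimal residual up to a constant factor, together with an all-or-nothing transition. Reeves, Xu and Zadik [9] proved a sharp recovery threshold.

In this paper we obtain the minimal distortion in the paraphrastic phase, at fixed values of all parameters (Theorem 1). We then establish a first-order transition at fixed relative message length (Theorem 2), and solve the short message limit at all temperatures (Theorem 3). The proofs are in the appendices and do not use replicas. They follow the strategy of taking moments conditionally on a Thouless–Anderson–Palmer (TAP) magnetization [5,10,11]. We select that magnetization by a concave program, so no message passing iteration is needed.

## II. Mathematical Model

We use the model of [1].

**Assumption 1:** The $N$ words have independent standard Gaussian embeddings in $\mathbb R^P$. These are the columns $E_i$ of a matrix $E$.

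**Assumption 2:** The message is a fixed $c\in\{0,1\}^N$ with $L$ ones. A compression is an element $x$ of the set $\Omega\subset\{0,1\}^N$ of vectors with $\bar L<L$ ones.

**Assumption 3:** Distortion is measured by $H(x)=\|E(c-x)\|^2/2N$.

The quantities of interest are

$$Z=\sum_{x\in\Omega}e^{-\beta H(x)},\qquad f_\beta=-\frac{\log Z}{\beta N},\qquad D_{\min}=\frac1N\min_{\Omega}H .$$

We let $N\to\infty$ with $P/N\to\alpha$, $L/N\to\ell$ and $\bar L/N\to\bar\ell$, all positive. The compression ratio is $C=\bar\ell/\ell<1$, and $T=1/\beta$. "With high probability" (whp) refers to this limit.

Let $h$ be the binary entropy in nats, and define

$$a=\ell-2\ell\bar\ell+\bar\ell^2,\quad b=\bar\ell(1-\bar\ell),\quad R=\frac{h(\bar\ell)}{\alpha},\quad \Lambda(v)=\frac{v-1-\log v}{2}.$$

The rate $R$ is the entropy of compressions per embedding dimension.

## III. Order Parameters and Mean-Field Equations

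The overlap with the message is $r(x)=c\cdot x/N$. It equals $\bar\ell$ for an extractive summary, and is close to $\ell\bar\ell$ for a summary chosen at random. We also write $q_0(x)=\|c-x\|^2/N=\ell+\bar\ell-2r(x)$.

Let $c_0$ be Bernoulli with mean $\ell$, let $z$ be an independent standard Gaussian, and let $\operatorname{sig}(t)=1/(1+e^{-t})$. The RS equations of [1] for $(q,\Delta,\lambda)$ can be written

$$M=\operatorname{sig}\big(\theta z+\kappa(c_0-\tfrac12)+\lambda\big),\qquad \theta=\frac{\sqrt{\alpha q}}{T+\Delta},\quad \kappa=\frac{\alpha}{T+\Delta},$$

$$\mathbb EM=\bar\ell,\qquad \Delta=\mathbb E\,M(1-M),\qquad q=\mathbb E(c_0-M)^2. \tag{1}$$

With $v=T/(T+\Delta)$ and $S=\mathbb E\,h(M)$, the RS distortion, entropy and free energy are

$$D=\frac\alpha2\,(qv^2+\Delta v),\qquad s=S-\alpha\Lambda(v),\qquad f_{\rm RS}=D-Ts. \tag{2}$$

We call a solution **regular** if $V=\operatorname{Var}M=b-\Delta$ is at most $b^2/4$. At $T=0$ a regular solution has $\Delta>0$ and $D=0$, so it is the lossless solution of [1].

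## IV. Minimal Distortion in the Paraphrastic Phase

Consider the region

$$\ell\le\frac25,\qquad \alpha\le\frac{b^2}{9a}, \tag{3}$$

$$\ell-\bar\ell>q_c:=40\,a\,e^{-b/\alpha}. \tag{4}$$

Condition (4) removes only an exponentially thin strip next to $C=1$. For the value $\ell=0.4$ plotted in [1], the region contains all $\alpha\le0.01$ with $0.5\le C\le0.9999$.

**Theorem 1.** *Assume (3) and (4), and put $\varepsilon=\exp(-e^{R})$.*

*(a) A regular solution exists at every temperature. For any regular solution with $T>0$ and $s\ge\alpha\varepsilon$, we have $f_\beta\to f_{\rm RS}$ in probability. This includes all $\beta\le e^{3R/2}$.*

*(b) There is a finite $\beta_*$ admitting a regular solution with $s=0$. Let $D_*$ be the distortion (2) of any such solution. Then, for some constant $\eta>0$, whp*

$$D_*+\eta\;\le\; D_{\min}\;\le\;(1+\varepsilon)D_*+o(1).$$

*Moreover, $D_*-o(1)\le f_\beta\le D_{\min}$ whp for every $\beta\ge\beta_*$.*

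Throughout (3) we have $R>24$, so $\varepsilon<10^{-10^{10}}$. The scalar equations (1), together with $s=0$, therefore determine the minimal distortion to ten billion digits. Since $\eta>0$, the zero-entropy prescription is nevertheless not exact.

## V. Phase Diagram

### A. Small Embedding Dimension

Define

$$D_{\rm ext}=\frac\alpha2(\ell-\bar\ell),\qquad D_{\rm abs}=\frac{\alpha b}{2}\exp\Big(\frac ab-1-2R\Big).$$

**Theorem 2.** *Fix $\ell\le2/5$ and $C_0,\delta\in(0,1)$. For all sufficiently small $\alpha$ and every $C\in[C_0,1)$, the following hold whp.*

*(a) $\big|D_{\min}/\min(D_{\rm ext},D_{\rm abs})-1\big|\le\delta$.*

*(b) Every optimal compression has $|r-\bar\ell|\le\delta$ or $|r-\ell\bar\ell|\le\delta$.*

*(c) Put $w_c=(1-\ell)e^{-2h(\ell)/\alpha}$. The first alternative in (b) holds if $1-C<(1-\delta)w_c$, and the second holds if $1-C>(1+\delta)w_c$.*

The overlap thus jumps across a forbidden interval at fixed positive $\alpha$ and $\ell$. This is the sense in which the transition is first order.

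Theorem 2 also measures the error in the annealed bound of [1]. Keeping only $r=\ell\bar\ell$ in the annealed sum shows that this bound is at most $(1+o(1))\frac\alpha2(a+b)e^{-1-2R}$ as $\alpha\to0$. On the abstractive side it is too small by an asymptotic factor of at least $e^{a/b}/(1+a/b)\ge e/2$.

### B. Short Message Limit

Now fix $C\in(0,1)$, $R>0$ and $B\in(0,\infty]$. Set $\alpha=h(\bar\ell)/R$ and $\beta=B/\ell$, and send $\ell\to0$ after $N\to\infty$. We read $f_\infty$ as $D_{\min}$. The function

$$J(v)=\frac{(1-v)^2}{2C}+\Lambda(v)$$

decreases from $\infty$ to $0$ on $(0,1)$. Define $v_f$ by $J(v_f)=R$, and put

$$v=\max\Big\{v_f,\frac1{1+BC}\Big\},\qquad \hat f_{\rm abs}=v^2+Cv-\frac{2\,(R-J(v))}{B}.$$

**Theorem 3.** *In this limit, in probability,*

$$\frac{2f_\beta}{\alpha\ell}\longrightarrow\min\{1-C,\ \hat f_{\rm abs}\}.$$

*Under the Gibbs measure, or for every minimizer if $B=\infty$, the fraction $r/\bar\ell$ of reused words tends to $1$ when $1-C<\hat f_{\rm abs}$, and to $0$ when $1-C>\hat f_{\rm abs}$.*

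At zero temperature the rescaled distortion is $\min\{1-C,\ v_f^2+Cv_f\}$. The two branches cross at $v_f=1-C$, that is, at

$$R_c=\frac12\log\frac1{1-C}.$$

Optimal summaries are extractive for $R<R_c$ and abstractive for $R>R_c$. There is no crossover at any compression ratio.

At positive temperature the abstractive phase splits into a paraphrastic liquid ($v>v_f$) and a frozen phase ($v=v_f$). The three phases meet at $R=R_c$, $B=1/(1-C)$.

The line $R=R_c$ has the same form as the regression threshold of [9], if $\bar L$ words are regarded as signal and the other $L-\bar L$ as noise. The function $J$ is the rate function of a Gaussian codebook with mismatched variance [12]. Theorem 3 shows that this function gives the exact optimal distortion and the free energy, where estimates of the type in [8] lose a constant factor.

## VI. Discussion

*Paraphrases have a price.* The rough estimate for language models in [1] is $\alpha\sim0.01$. At such dimensions, within region (3)–(4), compression is never lossless. The loss is exponentially small in the entropy available per dimension, and Theorem 1 gives its value.

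*What remains open.* The constants in (3) are not optimized. We have not treated the middle of the phase diagram, such as $\ell=0.4$ with $\alpha\approx0.25$, and the crossover seen in [1] may well be real there. We also make no claim about whether efficient algorithms reach $D_{\min}$.

**In summary**, at small embedding dimension the RS theory is exact until just before its entropy vanishes, and the free energy then freezes to doubly exponential accuracy. In both limits studied here, extraction and abstraction are separated by a first-order transition.

## Appendix A: Regular Solutions

Appendices A, C and D assume (3). Write $n=b/\alpha$. Then $b\le0.24$, $b\le a$, $\bar\ell\le b/0.6$, and $n\ge9a/b\ge9$.

The standard inequality $h(\bar\ell)\ge4b\log2$ gives $R\ge2.77n>24$. Also $R\ge9\log(1/\bar\ell)$, so $1/\alpha\le R/\bar\ell\le Re^{R/9}$. Hence $\varepsilon\le\alpha/4$.

Take any $T\ge0$ and any $(\Delta,q)$ in the box $[b-b^2/4,\,b]\times[0,\,a+b^2/4]$. Then

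$$\Delta\ge0.94b,\qquad \theta^2\le0.14,\qquad \kappa\le0.12. \tag{A1}$$

Define $M$ as in (1), choosing $\lambda$ so that $\mathbb EM=\bar\ell$, and let $V=\operatorname{Var}M$.

The Gaussian Poincaré inequality bounds the mean conditional variance given $c_0$ by $\theta^2\,\mathbb E[M^2(1-M)^2]$. This is at most $\theta^2(b^2+V)$, because $p(1-p)$ is 1-Lipschitz and $\mathbb E M(1-M)\le b$. The two conditional means differ by at most $(e^\kappa-1)\bar\ell\le0.13\bar\ell$, which contributes at most $0.02b^2$. Thus $V\le0.14(b^2+V)+0.02b^2$, and so $V\le b^2/4$.

The updated values $\Delta'=b-V$ and $q'=a-2\operatorname{Cov}(c_0,M)+V$ lie in the box, since the covariance is nonnegative. Brouwer's theorem gives a regular solution. Every regular solution lies in the box and so obeys (A1).

Bounding relative entropy by the $\chi^2$ divergence gives

$$S\ge h(\bar\ell)-V/b\ge0.9\,h(\bar\ell). \tag{A2}$$

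In particular, $\beta\le e^{3R/2}$ implies $\Lambda(v)\le3R/4$ and hence $s\ge\alpha\varepsilon$.

To obtain $s=0$, add the coordinate $T\in[0,1]$ to the box. Update it to $T'=\Delta'v'/(1-v')$, where $v'\in(0,1)$ solves $\alpha\Lambda(v')=S$. By (A2), $0<v'<e^{-40}$, so Brouwer's theorem applies again and the fixed point has $T>0$.

We will also use the following bound, which follows from the Taylor series of $\Lambda$ for $y\le1$ and from $\Lambda(y)\le(y-1)^2/4$ for $y\ge1$:

$$\Lambda(y)\le\tfrac12(y-1)^2\big(\tfrac12+\log(1/y_0)\big)\qquad(y\ge y_0,\ y_0\le1). \tag{A3}$$

## Appendix B: A Counting Lemma

For $v\in(0,1)$ and $|t|\le1$, put

$$k=\frac{1-|t|}{1+|t|},\qquad \psi(t)=\min\big\{|t|\Lambda(v),\ \Lambda(v+(1-v)k)\big\}.$$

**Lemma 1.** *Let $(e_x)_{x\in\mathcal B}$ be unit vectors, and let $G$ be a standard Gaussian matrix with $P'=(\alpha+o(1))N$ rows. Suppose*

$$|\mathcal B|^{-2}\sum_{x,x'}e^{N\alpha\psi(e_x\cdot e_{x'})}\le e^{N\zeta+o(N)}.$$

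*Then whp at least $\max\{1,|\mathcal B|e^{-N\alpha\Lambda(v)-o(N)}\}$ indices satisfy*

$$\|Ge_x\|/\sqrt N\le\sqrt{\alpha v}+\sqrt{2\zeta}+o(1).$$

*Proof.* Let $\mathcal N$ count the indices with $\|Ge_x\|^2\le vP'$. By Cramér's theorem, $\mathbb E\mathcal N=|\mathcal B|e^{-N\alpha\Lambda(v)+o(N)}$.

For a pair with inner product $t$, put $\lambda_\pm=1\pm|t|$. For any $\gamma\ge0$, Chernoff's bound on the sum of the two squared norms bounds the joint probability by $e^{-P'I}$, where

$$I=\tfrac12\sum_\pm\log(1+\gamma\lambda_\pm)-\gamma v.$$

The choice $\gamma=(1-v)/(v\lambda_+)$ gives exactly $I=2\Lambda(v)-\Lambda(v+(1-v)k)$.

Next, $\lambda\mapsto\log(1+\gamma\lambda)/\lambda$ is convex. Jensen's inequality with weights $\lambda_\pm/2$ gives

$$I\ge\frac{\log(1+\gamma(1+t^2))}{1+t^2}-\gamma v.$$

The choice $\gamma=(1-v)/(v(1+t^2))$ then gives $I\ge2\Lambda(v)/(1+t^2)\ge(2-|t|)\Lambda(v)$.

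Hence $\mathbb E\mathcal N^2\le(\mathbb E\mathcal N)^2e^{N\zeta+o(N)}$. By the Paley–Zygmund inequality, $\mathcal N\ge K:=\lceil\mathbb E\mathcal N/2\rceil$ with probability at least $e^{-N\zeta-o(N)}$.

We finish with Frieze's concentration argument [13]. The $K$th smallest value of $\|Ge_x\|$ is a 1-Lipschitz function of $G$. Its mean is therefore at most $\sqrt{vP'}+\sqrt{2\zeta N}+o(\sqrt N)$, and its fluctuations are $O(1)$. ∎

## Appendix C: Conditioning on the TAP Magnetization

Fix a regular solution with $T>0$. On the slice $\{m\in[0,1]^N:\sum_i m_i=\bar L\}$, define

$$F(m)=\sum_i\phi(m_i)-\frac{\beta}{2N}\|E(c-m)\|^2,\qquad \phi(p)=h(p)-\frac\kappa2p(1-p).$$

By (A1), $\phi''\le-3$. Let $\xi$ be an independent Gaussian vector in $\mathbf 1^\perp$, with variance $1/N$ in each direction. Let $m$ maximize $F(m)-\xi\cdot m$. The maximizer is unique, and it is interior because $h$ has infinite slope at $0$ and $1$.

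Put $u=c-m$ and $y=Eu$. Hats denote unit vectors. Decompose

$$E=\frac{y\,u^{\mathsf T}}{\|u\|^2}+\hat y\,g^{\mathsf T}+G, \tag{C1}$$

where $g\perp u$, and $G$ maps $u^\perp$ to $y^\perp$ and vanishes on $u$.

**Lemma 2.** *For every continuous $U$, in probability,*

$$\frac1N\sum_iU(c_i,m_i)\to\mathbb E\,U(c_0,M),\qquad \frac{\|y\|^2}{N^2}\to\alpha qv^2.$$

*Proof.* Write

$$\frac\beta{2N}\|Eu\|^2=\max_\nu\Big[\nu\cdot Eu-\frac N{2\beta}\|\nu\|^2\Big].$$

Whp the optimal $\nu$ lies in a ball of fixed radius, so we may apply the Gaussian min-max theorem [14]. It compares $F$ with

$$\tilde F(m)=\sum_i\phi(m_i)-\frac\beta{2N}\big(\|\mathbf z'\|\|c-m\|+\mathbf z\cdot(c-m)\big)_+^2,$$

where $\mathbf z\in\mathbb R^N$ and $\mathbf z'\in\mathbb R^P$ are standard Gaussian. For each compact subset $\mathcal K$ of the slice, it gives

$$\Pr(\max_{\mathcal K}F>t)\le2\Pr(\max_{\mathcal K}\tilde F\ge t)+o(1).$$

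For convex $\mathcal K$, it gives the corresponding bound on lower tails as well.

Take $\tilde m_i=\operatorname{sig}(\theta z_i+\kappa(c_i-\frac12)+\lambda_N)$, with $\lambda_N\to\lambda$ chosen to put $\tilde m$ on the slice. Gaussian integration by parts gives $\mathbb E\,zM=\theta\Delta$. So at $\tilde m$ the bracket in $\tilde F$, divided by $N$, tends to

$$\sqrt{\alpha q}-\theta\Delta=v\sqrt{\alpha q}=\theta/\beta.$$

Using $\theta\sqrt{\alpha/q}=\kappa$, we find

$$\partial_i\tilde F(\tilde m)=\phi'(\tilde m_i)+\kappa(c_i-\tilde m_i)+\theta z_i+\epsilon_i=-\lambda_N+\epsilon_i,$$

with $\|\epsilon\|=o(\sqrt N)$. Strong concavity now gives, for all $m'$ on the slice,

$$\tilde F(m')\le\tilde F(\tilde m)-\tfrac32\|m'-\tilde m\|^2+o(N).$$

It follows that $\max F/N\to S-\kappa\Delta/2-\beta\alpha qv^2/2$.

Consider the compact set on which the empirical average of $U$ is at least a fixed amount away from its claimed limit. Whp its distance from $\tilde m$ is of order $\sqrt N$, so the maximum of $F$ on it is lower by order $N$. Since $F(m)\ge\max F-O(\sqrt N)$, the first claim follows. Subtracting $\sum_i\phi(m_i)$ from $F(m)$ gives the second. ∎

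Let $\Pr_0$ be the law in which, given $(m,y,g)$, the block $G$ is a standard Gaussian map from $u^\perp$ to $y^\perp$.

**Lemma 3.** *There is a constant $K$, independent of $N$, such that every event $\mathcal A$ satisfies*

$$\Pr(\mathcal A\mid m,y,g)\le K\,{\Pr}_0(\mathcal A\mid m,y,g)^{1/2}.$$

*Proof.* Let $\Pi_0$ project onto $\mathbf 1^\perp$. For fixed $E$, the map $m\mapsto\Pi_0\nabla F(m)$ is a diffeomorphism from the open slice onto $\mathbf 1^\perp$, and our $m$ is the preimage of $\xi$. The joint density of $(E,m)$ is therefore

$$p_E(E)\;p_\xi\big(\Pi_0\nabla F(m)\big)\;\mathcal J,\qquad \mathcal J=\det{}_{\mathbf 1^\perp}\big(A+\beta E^{\mathsf T}E/N\big).$$

Here $A\succeq3$ is the compression of $\operatorname{diag}(-\phi''(m_i))$ to $\mathbf 1^\perp$.

The gradient involves $E$ only through $E^{\mathsf T}y$, which is a function of $(m,y,g)$ by (C1). So the conditional density of $G$ relative to $\Pr_0$ is $\mathcal J/\mathbb E_0\mathcal J$.

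The gradient of $X\mapsto\log\det(1+X^{\mathsf T}X)$ is $2X(1+X^{\mathsf T}X)^{-1}$, whose singular values are at most $1$. Take $X=\sqrt{\beta/N}\,E\Pi_0A^{-1/2}$, which has $P$ rows. This shows that $\log\mathcal J$ is $\sqrt{\beta P/3N}$-Lipschitz in $E$ for the Frobenius norm. Gaussian concentration gives

$$\mathbb E_0\mathcal J^2/(\mathbb E_0\mathcal J)^2\le e^{2\beta P/3N},$$

and the Cauchy–Schwarz inequality finishes the proof. ∎

We may therefore treat $G$ as fresh Gaussian disorder when proving whp statements. From now on we condition on $(m,y,g)$ obeying Lemma 2, with $\|\xi\|\le2$ and $\|g\|=O(\sqrt N)$. These conditions hold whp.

Let $\pi$ be the product measure on $\{0,1\}^N$ with means $m_i$. For $x\in\Omega$ write $w=x-m$, so that $w\perp\mathbf 1$. Since $x_i^2=x_i$,

$$\|w\|^2=\sum_im_i(1-m_i)-2w\cdot(m-\bar\ell\mathbf 1)+o(N). \tag{C2}$$

We also have $\log\pi(x)=-\sum_ih(m_i)+\sum_iw_i\log\frac{m_i}{1-m_i}$. Inserting the stationarity condition $w\cdot\nabla F(m)=w\cdot\xi$ and (C2) gives, uniformly on $\Omega$,

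$$\log\pi(x)=-NS-\frac\kappa2\big(\|w\|^2-N\Delta\big)+\frac\beta N\,y\cdot Ew+o(N). \tag{C3}$$

## Appendix D: Proof of Theorem 1

Call $x$ **far** if $q_0(x)\ge q_c$. Under (4) every compression is far. The first two subsections do not use (4).

### 1. Upper bound on the partition function

We show that for every regular solution with $T>0$, whp,

$$\sum_{x\ \rm far}e^{-\beta H(x)}\le e^{-N\beta f_{\rm RS}+o(N)}. \tag{D1}$$

Put $\sigma=c-x=u-w$, and define

$$p^2=\frac{(w\cdot\hat u)^2}{N},\qquad \Delta_x=\frac{\|w\|^2}{N}-p^2=\frac{\operatorname{dist}(\sigma,\mathbb Ru)^2}{N}.$$

We first bound $\Delta_x$ from below. Let $u_0=c-\bar\ell\mathbf 1$, $\mu=\ell-\bar\ell$ and $j=\bar\ell-r(x)\in[0,\bar\ell]$. Up to $o(1)$,

$$\frac{\operatorname{dist}(u_0,\mathbb R\sigma)^2}{N}=a-\frac{(j+\mu(1-\bar\ell))^2}{2j+\mu},$$

which is concave in $j$. At $j=0$ it is at least $(1-\bar\ell)b$. At $j=\bar\ell$ it equals

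$$\frac{\ell\bar\ell(1-2\bar\ell)^2}{\ell+\bar\ell}+(1-\ell-\bar\ell)\bar\ell^2\ \ge\ \frac b6+\bar\ell\Big(\frac25-\bar\ell\Big)\Big(\frac56-\bar\ell\Big)\ \ge\ \frac b6 .$$

Since $\|u_0\|^2/N\to a$, the sine of the angle between $\sigma$ and $u_0$ is at least $\sqrt{b/6a}-o(1)$. The sine between $u$ and $u_0$ is at most $\sqrt{V/a}+o(1)\le0.245\sqrt{b/a}+o(1)$. Sines of angles between lines obey the triangle inequality, so for large $N$ and every far $x$,

$$\Delta_x\ge\frac{b}{40a}\,q_0(x)\ge be^{-n}.$$

Consequently $Y_x:=(T+\Delta_x)/(T+\Delta)\ge e^{-n}$.

Now expand $2NH=\|y\|^2-2y\cdot Ew+\|Ew\|^2$. Eliminate the cross term with (C3), and use $\|Ew\|\ge\|Gw\|$ together with

$$\mathbb E_0e^{-\beta\|Gw\|^2/2N}=(1+\beta\Delta_x)^{-(P-1)/2}.$$

By (2), $-\beta f_{\rm RS}=S+\frac\alpha2\log v-\frac{\beta\alpha}2qv^2$. Also $\kappa(\Delta_x-\Delta)=\alpha(Y_x-1)$. Therefore

$$\mathbb E_0e^{-\beta H(x)}\le\pi(x)\exp N\Big[-\beta f_{\rm RS}+\frac\kappa2p^2+\alpha\Lambda(Y_x)+o(1)\Big]. \tag{D2}$$

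Let $\Pi$ project onto the span of $u$ and $m-\bar\ell\mathbf 1$, and put $\rho^2=\|\Pi w\|^2/N$. Then $|p|\le\rho$, and $|p|\le\|w\|/\sqrt N\le\sqrt b+\sqrt V+o(1)$. By (C2),

$$|\Delta_x-\Delta|\le\rho(\sqrt b+3\sqrt V)+o(1)\le1.735\sqrt b\,\rho+o(1).$$

Using (A1) and (A3), we obtain

$$\frac\kappa2p^2+\alpha\Lambda(Y_x)\le\Big[0.06+1.71\Big(1+\frac1{2n}\Big)\Big]\rho^2+o(1)\le1.9\rho^2+o(1).$$

Hoeffding's lemma gives $\mathbb E_\pi e^{d\cdot w}\le e^{\|d\|^2/8}$ for every vector $d$. Averaging over a Gaussian $d$ in the range of $\Pi$, which has dimension at most two, gives

$$\mathbb E_\pi e^{1.9N\rho^2}\le(1-0.95)^{-1}.$$

Summing (D2) and applying Markov's inequality proves (D1).

### 2. Existence of good compressions

**Lemma 4.** *Suppose $v'\in(0,1)$ and $s':=S-\alpha\Lambda(v')\ge\alpha\varepsilon/4$. Then whp at least $e^{Ns'-o(N)}$ compressions satisfy*

$$\frac{H}{N}\le\frac\alpha2(qv^2+\Delta v')+o(1).$$

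*Proof.* Let $\mathcal B$ be the set of $x\in\Omega$ with $|w\cdot d|\le N^{1/4}\|d\|$ for each $d\in\{u,m,g\}$.

A sum of independent Bernoulli variables with integer mean has its mode at that mean [15]. Hence $\pi(\Omega)\ge1/(N+1)$, and Hoeffding's inequality gives $\pi(\mathcal B)\ge1/(2N+2)$ for large $N$.

On $\mathcal B$, equations (C1)–(C3) give

$$\|w\|^2=N\Delta+o(N),\qquad \hat y\cdot Ew=o(N),\qquad \pi(x)=e^{-NS+o(N)}.$$

Thus $|\mathcal B|=e^{NS+o(N)}$, and on $\mathcal B$

$$\frac{H(x)}N=\frac\alpha2qv^2+\frac{\|Gw\|^2}{2N^2}+o(1).$$

Let $e_x$ be the normalized projection of $w$ onto $u^\perp$. It suffices to verify the hypothesis of Lemma 1 with $v'$ in place of $v$ and with $\zeta=0$.

Fix $x\in\mathcal B$. If $t=e_x\cdot e_{x'}$, the Hamming distance between $x$ and $x'$ is $2N\Delta(1-t)+o(N)$. This is at most $2\bar L$, so $t>-0.8$ for large $N$. We group the $x'$ by their at most $N+1$ possible distances, and show that each group contributes $e^{o(N)}$. All estimates below are uniform in $t$.

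*Case 1: $k\ge e^{-2n/3}$.* This includes all $t\le0$. By Hoeffding's inequality under $\pi$, the fraction of $\mathcal B$ in the group is at most $e^{-2N\Delta t^2+o(N)}$. Since $1-k\le2|t|$, (A3) gives

$$\alpha\psi(t)\le\alpha\Lambda(k)\le\alpha t^2(1+4n/3)\le1.45\,bt^2\le2\Delta t^2,$$

as required.

*Case 2: $k<e^{-2n/3}\le e^{-6}$.* Now $t>0$, and the Hamming distance is at most $4bkN+o(N)$. Counting points in a Hamming ball, it suffices to show

$$W:=h(4bk)+\alpha\Lambda\big(v'+(1-v')k\big)-S\le0.$$

The inequality $h(p)\le p\log(e/p)$ implies

$$h(\epsilon\bar\ell)\le\epsilon\big(2+\log(1/\epsilon)\big)h(\bar\ell)\qquad(0<\epsilon\le1). \tag{D3}$$

In particular $h(4bk)\le0.07h(\bar\ell)$. If $\max(k,v')\ge e^{-3R/2}$, the middle term of $W$ is at most $0.75h(\bar\ell)$, so $W<0$ by (A2).

Otherwise both $k$ and $v'$ are below $e^{-3R/2}$. Write $W=h(4bk)-\alpha\Gamma-s'$, where

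$$\Gamma=\frac12\Big[\log\Big(1+\frac{(1-v')k}{v'}\Big)-(1-v')k\Big]\ge\frac14\min\Big(\frac k{v'},1\Big).$$

If $k\ge v'$, then (D3) with $\epsilon=4e^{-3R/2}$ gives $h(4bk)\le\alpha/4$, so $W<0$.

If $k<v'$, use $h(p)-Qp\le\log(1+e^{-Q})\le e^{-Q}$, with $p=4bk$ and

$$Q=\frac1{16nv'}\ge\frac{e^{3R/2}}{16R}\ge2e^R.$$

This gives $W\le\varepsilon^2-s'\le0$, because $\varepsilon\le\alpha/4$. ∎

### 3. Conclusion

For (a), Lemma 4 with $v'=v$ gives $Z\ge e^{N(s-\beta D)-o(N)}$, which matches (D1).

For (b), take a regular solution with $s=0$. Then (D1) gives $f_{\beta_*}\ge D_*-o(1)$. The function $f_\beta$ increases with $\beta$ and is at most $D_{\min}$, which proves the last assertion.

The choice $v'=(1+\varepsilon)v$ has $s'=\frac\alpha2[\log(1+\varepsilon)-\varepsilon v]\ge\alpha\varepsilon/4$. Lemma 4 then gives $D_{\min}\le(1+\varepsilon)D_*+o(1)$.

It remains to prove the strict lower bound. Starting from a minimizer, flip $\epsilon N$ randomly chosen ones and $\epsilon N$ randomly chosen zeros. The displacement has squared norm $2\epsilon N$, and its mean has norm $O(\epsilon\sqrt N)$. Since $\|E\|_{\rm op}=O(\sqrt N)$ whp, the average of $H$ increases by at most $K\epsilon N$, with $K$ independent of $\epsilon$. There are at least $(\bar\ell/\epsilon)^{\epsilon N-o(N)}$ outcomes. Jensen's inequality gives

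$$-\beta_*f_{\beta_*}\ge-\beta_*D_{\min}+\epsilon\log(\bar\ell/\epsilon)-K\beta_*\epsilon-o(1).$$

For small fixed $\epsilon$, the two terms containing $\epsilon$ have a positive sum. This gives $\eta>0$. ∎

## Appendix E: Proof of Theorem 2

Here $o(\cdot)$ and $O(\cdot)$ refer to $\alpha\to0$ after $N\to\infty$, uniformly in $C\ge C_0$. Condition (3) holds for small $\alpha$.

At the zero-entropy solution, $\theta=O(\sqrt\alpha)$ and $\kappa=O(\alpha)$. Hence $M=\bar\ell+b\theta z+O(\alpha)$ in every $L^p$ with $p<\infty$. It follows that $q\to a$, $\Delta\to b$ and $T\to0$, and then that $V=\alpha a+o(\alpha)$. Expanding $h$ to second order gives

$$S=h(\bar\ell)-\frac{\alpha a}{2b}+o(\alpha).$$

Solving $\alpha\Lambda(v)=S$ gives $v=\exp(a/b-1-2R+o(1))$. Therefore $D_*=(1+o(1))D_{\rm abs}$.

By (D1), every far compression has $H/N\ge(1-o(1))D_{\rm abs}$. By Lemma 4, some compression attains $(1+o(1))D_{\rm abs}$.

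For fixed $x$, $H(x)$ has the law of $\frac12q_0(x)\chi_P^2$. So a fixed extractive summary attains $(1+o(1))D_{\rm ext}$. The compressions that are not far number at most $e^{Nh(q_c)}$, and $h(q_c)=o(\alpha)$. A union bound shows that they all have

$$H/N\ge(1-o(1))\tfrac\alpha2q_0(x)\ge(1-o(1))D_{\rm ext}.$$

This proves (a).

A minimizer that is not far has $\bar\ell-r\le q_c/2<\delta$. For a far $x$, Chernoff's bound gives

$$\Pr\big(H(x)\le2ND_{\rm abs}\big)\le\exp\Big(-N\Big[h(\bar\ell)+\frac\alpha2\log q_0(x)-O(\alpha)\Big]\Big).$$

We sum this over two classes of far compressions.

- Those with $q_0\le\alpha$ number at most $e^{Nh(\alpha)}$. For them the bracket is at least $h(\bar\ell)-b/2-o(1)>0$.
- Those with $q_0>\alpha$ and $|r-\ell\bar\ell|>\delta$ number at most $e^{N(h(\bar\ell)-\delta^2)}$, by Hoeffding's inequality for the hypergeometric law. For them the bracket is at least $h(\bar\ell)-o(1)$.

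Both sums vanish, so every far minimizer has $|r-\ell\bar\ell|\le\delta$. This proves (b).

Finally, $D_{\rm ext}/D_{\rm abs}\to\infty$ if $1-C\ge\alpha^2$. If $1-C<\alpha^2$, then $D_{\rm ext}/D_{\rm abs}=(1+o(1))(1-C)/w_c$. Comparing the two classes, far and not far, proves (c). ∎

## Appendix F: Proof of Theorem 3

Here $o(\cdot)$ refers to $\ell\to0$ after $N\to\infty$. In this limit $L/P\to0$. The variable $v$ is the one defined before Theorem 3.

### 1. Lower bound on the free energy

Put $B'=(1-v)/(Cv)\le B$ and $\beta'=B'/\ell$. Let $Z_j$ be the part of $Z$ coming from compressions with $jL$ new words, where $0\le j\le C$. These compressions omit $(1-C+j)L$ words of $c$. Their number is at most

$$2^L\binom N{jL}\le e^{P(Rj/C+o(1))}.$$

Condition on the $P\times L$ matrix of the words in $c$. Whp all its singular values are $\sqrt P(1+o(1))$. So every set of omitted words has a sum of squared norm $PL(1-C+j+o(1))$.

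Integrating over the new words and applying Markov's inequality gives, whp for all $j$,

$$\log Z_j(\beta')\le-\tfrac12PB'\big(\hat f_j-o(1)\big),$$

where

$$B'\hat f_j=1+\frac{B'(1-C)-1}{1+B'j}+\Big[\log(1+B'j)-\frac{2Rj}{C}\Big]. \tag{F1}$$

Since $Z_j(\beta)\le Z_j(\beta')^{\beta/\beta'}$, the rescaled free energy of sector $j$ at $\beta$ is at least $\hat f_j-o(1)$. The same bound holds for its minimal distortion.

Substitution gives $\hat f_0=1-C$ and $\hat f_C=v^2+Cv-2(R-J(v))/B'$. The latter equals $\hat f_{\rm abs}$, because either $B'=B$ or $J(v)=R$. We claim that

$$\hat f_j>\min(\hat f_0,\hat f_C)\qquad(0<j<C). \tag{F2}$$

If $B'(1-C)\le1$, then (F1) is strictly concave in $j$, and (F2) follows.

Otherwise $1-v>C$, and hence

$$2R\ge2J(v)\ge-\log v=\log(1+B'C).$$

The bracket in (F1) is strictly concave, zero at $j=0$ and nonpositive at $j=C$. In the interior it therefore exceeds its value at $j=C$. The fraction preceding it decreases with $j$. So $\hat f_j>\hat f_C$, which proves (F2).

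### 2. Upper bound on the free energy

A fixed extractive summary gives the bound $1-C$. For the other branch we build a sparse regression code, as in [16], from words that point toward the target.

Let $y=Ec$, so that $\|y\|^2=PL(1+o(1))$. For words outside $c$, the projections $g_i=\hat y\cdot E_i$ are independent standard Gaussians. They are independent of the components $G_i$ of $E_i$ orthogonal to $y$.

Keep the words with $g_i\in[\tau,\tau+1]$, where $\tau=\frac{1-v}{C}\sqrt{\alpha/\ell}$. The Gaussian tail estimate shows that whp we can form $\bar L$ disjoint groups of $\omega$ such words, with

$$\bar\ell\log\omega=\bar\ell\log(1/\bar\ell)-\tfrac12\bar\ell\tau^2+o(\alpha)=\alpha\big[R-J(v)+\Lambda(v)+o(1)\big].$$

Let $\mathcal B$ consist of the $\omega^{\bar L}$ compressions that take one word from each group. Every $x\in\mathcal B$ has

$$\hat y\cdot E(c-x)=\sqrt{PL}\,(v+o(1)).$$

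Put $e_x=x/\sqrt{\bar L}$. For a random pair in $\mathcal B$, the number of shared words is binomial with parameters $\bar L$ and $1/\omega$. Using $\psi(t)\le t\Lambda(v)$, the average in Lemma 1 is at most

$$\big(1+e^{\alpha\Lambda(v)/\bar\ell}/\omega\big)^{\bar L}e^{o(P)}=e^{o(P)},$$

because $J(v)\le R$. Lemma 1 therefore applies with $\zeta=o(\alpha)$.

It produces at least $\max\{1,e^{P(R-J(v)-o(1))}\}$ compressions with $\|Gx\|^2\le P\bar L(v+o(1))$. Each has rescaled distortion at most $v^2+Cv+o(1)$. Together they give $2f_\beta/(\alpha\ell)\le\hat f_{\rm abs}+o(1)$.

The two bounds agree. If $\hat f_0\ne\hat f_C$, then by (F2) and continuity, all sectors a fixed distance from the better endpoint have free energy larger by a fixed amount. They carry exponentially small Gibbs weight, and at $B=\infty$ they contain no minimizer. Since $r/\bar\ell=1-j/C$, the theorem follows. ∎
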